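\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{An Exact Constraint on the Equation of State of the Bose Gas\\ from Weak Coupling to Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the contact density $C$, the chemical potential $\mu$ and the condensate fraction $Z$ of a resonant Bose gas obey $C\ge(m\mu/\hbar^2)^2Z$ at every scattering length. The inequality is exact, holds on excited branches, and becomes an equality in the dilute limit. It turns the measured Lee-Huang-Yang pressure into a bound on the equation of state at all stronger couplings. Three published sets of predictions for the unitary Bose gas violate it by factors of 2 to 7. A gas branch that reaches unitarity must have a mean condensate fraction below $0.82(2)$. If its depletion does not exceed the Bogoliubov value, its universal constant satisfies $\xi\ge0.90(12)$, twice the lower bound inferred from magnetic-field sweeps.
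\end{abstract}

\maketitle

When a quantum fluid has no small parameter, exact relations are often the only way to tell a reliable calculation from an unreliable one. The Bose gas near a Feshbach resonance is a case in point. At small scattering length $a$ its equation of state (EoS) is known through the Lee-Huang-Yang (LHY) term \cite{lhy} and one order beyond \cite{wu}, and the LHY term is now a theorem for repulsive potentials \cite{rigorous}. Navon \emph{et al.} measured that term with $^7$Li \cite{navon}. They also swept their gas to unitarity ($a=\infty$), where a universal state would have $\mu=\xi E_F$, with $E_F=\hbar^2k_F^2/2m$ and $k_F=(6\pi^2n)^{1/3}$ at density $n$. Assuming that the swept cloud stays smaller than the equilibrium one, they obtained $\xi>0.44(8)$. Later experiments observed universal dynamics after a quench to unitarity \cite{quench}, but did not determine the equilibrium value of $\xi$. Predictions range from $0.66$ to $2.93$ \cite{cowell,song,lee,diederix,heugten,rossi}. They are hard to test, because the gas is an excited state and the variational principle does not apply to it.

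Here we derive an inequality that links the measured regime to the unitary one and does not require the gas to be a ground state. We first prove it and apply it to the EoS. We then extend it to time-dependent states and use it to constrain the unitary gas. The inequality is exact. The improved bounds on $\xi$ need, in addition, a lower bound on the condensate fraction, which we state in each case.

Consider bosons in a periodic box of volume $V$. Let $\Psi$ and $\Psi'$ be normalized eigenstates with $N$ and $N-1$ atoms and energies $E$ and $E'$. Define
\begin{equation}\label{defs}
\mu=E-E',\qquad Z=\frac{|\langle\Psi'|\hat a_0|\Psi\rangle|^2}{N},
\end{equation}
where $\hat a_0$ removes an atom at rest. For corresponding states of a large system, $\mu$ is the chemical potential. The matrix element is the standard definition of the condensate amplitude \cite{lp}, so that $Z$ is the condensate fraction. The contact density is given by the adiabatic relation \cite{tan}
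\begin{equation}\label{contact}
C=\frac{8\pi m}{\hbar^2V}\,\frac{\partial E}{\partial(-1/a)}.
\end{equation}
Our central result is that, for any such pair of states,
\begin{equation}\label{main}
C\ \ge\ \left(\frac{m\mu}{\hbar^2}\right)^{2}Z .
\end{equation}

The ingredients are classical. The equation of motion of the condensate has long been used to express $\mu$ through correlation functions \cite{hp}. Schwarz inequalities underlie the known bounds on condensation in terms of density fluctuations \cite{schwarz}. The new step is to bound the source term in that equation of motion by the contact, which is a thermodynamic quantity. To our knowledge Eq.~(\ref{main}) has not been reported before.

We prove it in the two-channel model of a Feshbach resonance \cite{twochannel}, where all operators are regular. Setting $\hbar=m=1$,
\begin{align}\label{H}
\hat H={}&\sum_{\bf k}\left[\frac{k^2}{2}\,\hat a^\dagger_{\bf k}\hat a_{\bf k}+\Big(\frac{k^2}{4}+\delta\Big)\hat b^\dagger_{\bf k}\hat b_{\bf k}\right]\nonumber\\
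&+\frac{\Lambda}{\sqrt V}\sum_{{\bf k},{\bf p}}f\Big(\frac{|{\bf k}-{\bf p}|}{2}\Big)\left(\hat b^\dagger_{{\bf k}+{\bf p}}\hat a_{\bf k}\hat a_{\bf p}+{\rm h.c.}\right).
\end{align}
Here $\hat b$ annihilates a closed-channel molecule, $\delta$ is the detuning, and $f$ is any real, rapidly decreasing form factor with $|f|\le f(0)=1$. The conserved atom number is $N=N_a+2N_b$. Summing the two-body ladder gives
\begin{equation}
\frac1a=-\frac{2\pi\delta}{\Lambda^2}+4\pi\int\!\frac{d^3q}{(2\pi)^3}\,\frac{f(q)^2}{q^2}.
\end{equation}
The Hellmann-Feynman theorem, $\partial E/\partial\delta=\langle\hat N_b\rangle_\Psi$, then turns Eq.~(\ref{contact}) into
\begin{equation}\label{Nb}
C=4\Lambda^2\langle\hat N_b\rangle_\Psi/V .
\end{equation}
An atom at rest has no kinetic energy, so only the conversion term fails to commute with $\hat a_0$:
\begin{equation}\label{comm}
[\hat a_0,\hat H]=\frac{2\Lambda}{\sqrt V}\sum_{\bf k}f(k/2)\,\hat a^\dagger_{\bf k}\hat b_{\bf k}.
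\end{equation}
Applying the Cauchy-Schwarz inequality to each term and then to the sum, we find
\begin{align}\label{CS}
\big|\langle\Psi'|[\hat a_0,\hat H]|\Psi\rangle\big|
&\le\frac{2\Lambda}{\sqrt V}\sum_{\bf k}\|\hat a_{\bf k}\Psi'\|\,\|\hat b_{\bf k}\Psi\|\nonumber\\
&\le\frac{2\Lambda}{\sqrt V}\sqrt{\langle\hat N_a\rangle_{\Psi'}\langle\hat N_b\rangle_\Psi}\ \le\sqrt{NC}.
\end{align}
For eigenstates the left-hand side equals $|\mu|\sqrt{NZ}$. This proves Eq.~(\ref{main}).

Neither $\Lambda$ nor $f$ appears in the result. It therefore holds for any resonance width and any three-body parameter generated by Eq.~(\ref{H}), and it survives the broad-resonance limit. The same inequality holds for hard spheres of diameter $a$ (see the supplementary material). Its constant is optimal: in the dilute limit $Z\to1$, $\mu\to4\pi an$ and $C\to(4\pi an)^2$.

We now express Eq.~(\ref{main}) in terms of the pressure. For $\mu>0$ write
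\begin{equation}\label{F}
P=\frac{m^{3/2}\mu^{5/2}}{8\pi\hbar^3}\,F(y),\qquad y=\frac{\hbar}{a\sqrt{m\mu}}.
\end{equation}
Unitarity is the point $y=0$. The gas parameter of Ref.~\cite{navon} is $\nu=1/(4\pi y^2)$, and $F/y$ is the ratio of the pressure to its mean-field value. The derivative of $P$ with respect to $1/a$ at fixed $\mu$ is minus that of $E/V$ at fixed $n$, and so equals $\hbar^2C/8\pi m$. Equation~(\ref{main}) becomes
\begin{equation}\label{slope}
F'(y)\ \ge\ Z(y).
\end{equation}
All derivatives and integrals in $y$ are taken at fixed $\mu$, so an additional dependence of $F$ on Efimov physics or on the effective range does no harm.

At weak coupling \cite{lhy,wu},
\begin{equation}\label{weak}
F=y-\frac{64}{15\pi}+O\Big(\frac{\ln y}{y}\Big),\qquad Z\simeq1-\frac{4}{3\pi y}.
\end{equation}
Equation~(\ref{slope}) is satisfied, with a margin equal to the quantum depletion. The LHY term drops out of the slope and plays the role of an integration constant. A single measurement, at $y_1$, therefore bounds the pressure at every stronger coupling on the same branch:
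\begin{equation}\label{integrated}
F(y)\ \le\ F(y_1)-\int_y^{y_1}Z(y')\,dy',\qquad y\le y_1 .
\end{equation}
The adiabatic relation alone gives only $F(y)\le F(y_1)$.

The inequality can also be read as a bound on $Z$. If $a>0$ is the only length in the interaction, the energy density $e$ satisfies $a\,\partial_ae=3\mu n-5e$ by dimensional analysis. With $\hbar=m=1$, Eq.~(\ref{main}) then reads
\begin{equation}\label{Zbound}
Z\mu^2\le8\pi a\,(3\mu n-5e).
\end{equation}
This quadratic inequality has a real solution $\mu$ only if its discriminant is nonnegative, which gives
\begin{equation}\label{95}
Z\,e\le\tfrac95\,e_{\rm MF},\qquad e_{\rm MF}=2\pi an^2 .
\end{equation}
The energy of a condensed gas can thus exceed the mean-field value by at most a factor $9/(5Z)$.

To see whether the bound remains informative at strong coupling, we insert the published diffusion Monte Carlo energies of hard spheres \cite{giorgini} in Eq.~(\ref{Zbound}). Finite differences give $Z\lesssim0.90$ at $na^3=10^{-2}$ and $Z\lesssim0.56$ at $na^3=0.1$. The Bogoliubov estimates at these densities are $0.85$ and $0.52$, so the energies alone enforce most of the expected depletion.

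A real gas near resonance is swept in a finite time and decays, so we next drop the assumption of stationarity. Let $\Psi(t)$ and $\Psi'(t)$ be any two normalized solutions of the Schr\"odinger equation, with an arbitrary detuning $\delta(t)$. Define $C(t)$ by Eq.~(\ref{Nb}) and write $\langle\Psi'|\hat a_0|\Psi\rangle=\sqrt{NZ}\,e^{-i\theta}$. The time derivative of this amplitude is $-i\langle\Psi'|[\hat a_0,\hat H]|\Psi\rangle$, and Eq.~(\ref{CS}) made no use of the states being eigenstates. At every instant, therefore,
\begin{equation}\label{dyn}
Z\,\dot\theta^{\,2}+\Big(\frac{d\sqrt Z}{dt}\Big)^2\le\frac{\hbar^2}{m^2}\,C .
\end{equation}
The contact sets a speed limit for the order parameter. For a metastable gas with $\hbar\dot\theta=\mu$, whose condensate decays at a rate $\Gamma$, this gives
\begin{equation}
C\ge\frac{m^2}{\hbar^4}\,Z\left(\mu^2+\frac{\hbar^2\Gamma^2}{4}\right).
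\end{equation}
Decay only strengthens Eq.~(\ref{main}). Moreover $d\langle\hat H\rangle/dt=\dot\delta\,\langle\hat N_b\rangle$. Any monotonic sweep toward resonance, however fast, thus raises the energy density by at least $(m/8\pi)\int Z\dot\theta^2\,|d(1/a)|$.

We finally turn to unitarity. With $\mu=\xi E_F$, Eq.~(\ref{main}) relates the three universal constants of the gas:
\begin{equation}\label{unitary}
C\ \ge\ \tfrac14Z\xi^2k_F^4=57.7\,Z\xi^2\,n^{4/3}.
\end{equation}
Table~\ref{t1} applies this test to three calculations that report all of them and find a condensate. Each violates it by a large factor. In each case at least one of the reported constants is far from that of any stationary or slowly decaying state. The constrained variational result $\xi=2.93$ \cite{cowell} escapes the test because it has no condensate at unitarity.

\begin{table}[t]
\caption{Published constants of the unitary Bose gas and the smallest contact allowed by Eq.~(\ref{unitary}). Contacts are in units of $n^{4/3}$. Energies per particle are converted with $E/N=3\xi E_F/5$. The values of Ref.~\cite{diederix} are those quoted in Ref.~\cite{rossi}.}
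\label{t1}
\begin{tabular}{lcccc}
\hline\hline
Method & $\xi$ & $Z$ & $C$ & $C_{\min}$\\
\hline
Hypernetted chain \cite{diederix} & 1.12 & 0.75 & 10.3 & 54\\
Renormalization group \cite{heugten} & 1.42 & 0.55 & 32 & 64\\
Jastrow Monte Carlo \cite{rossi} & 1.17 & 0.83 & 9.0 & 65\\
\hline\hline
\end{tabular}
\end{table}

A lower bound on $\xi$ follows from Eq.~(\ref{integrated}). Suppose that the universal gas exists and is connected to the dilute gas, at fixed $\mu$, by a branch of stationary states. Its pressure is $P=2n\mu/5$, so that $F(0)=16\sqrt2/(15\pi\xi^{3/2})$. The strongest coupling in the EoS of Ref.~\cite{navon} is $\nu=2.8\times10^{-3}$, or $y_1=5.33$. There the fitted EoS gives $r\equiv F(y_1)/y_1=0.824(21)$ (see the supplementary material). With $\bar Z=y_1^{-1}\int_0^{y_1}Z\,dy$, we obtain
\begin{equation}\label{xi}
\xi\ \ge\ \left[\frac{16\sqrt2}{15\pi y_1(r-\bar Z)}\right]^{2/3}=\frac{0.201}{(r-\bar Z)^{2/3}} .
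\end{equation}
Only equilibrium data enter. In particular, heating and atom loss during a sweep to unitarity play no role.

Since $F(0)>0$, one consequence needs no further hypothesis:
\begin{equation}\label{nogo}
\bar Z<0.82(2).
\end{equation}
Here the starting point has $Z(y_1)\simeq0.92$. The gas must either lose substantially more of its condensate on the way to resonance, or cease to exist before reaching it, as proposed in Ref.~\cite{borzov}.

Table~\ref{t2} evaluates Eq.~(\ref{xi}). It exceeds $0.44$ as soon as $\bar Z>0.52$. A natural reference is the Bogoliubov depletion of Eq.~(\ref{weak}), whose low-density form has been checked at couplings comparable to $y_1$ \cite{lopes}. Suppose that
\begin{equation}\label{hyp}
1-Z(y)\le\min\Big(1,\frac{4\kappa}{3\pi y}\Big),
\end{equation}
which allows the condensate to vanish completely near resonance. For $\kappa=1$ we find $\xi\ge0.90(12)$. This doubles the bound of Ref.~\cite{navon} and lies above the prediction $\xi=0.66$ \cite{lee}. Even twice the Bogoliubov depletion, $\kappa=2$, gives $\xi\ge0.47(2)$. Conversely, the variational estimate $\xi\le0.80$ \cite{song} requires $\bar Z\le0.70(2)$. We stress that Eq.~(\ref{hyp}) is a hypothesis. Without any information on $Z$, Eq.~(\ref{xi}) gives only $\xi\ge0.23$.

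\begin{table}[t]
\caption{Lower bounds on $\xi$ from Eq.~(\ref{xi}). The uncertainties come from the measured LHY coefficient.}
\label{t2}
\begin{tabular}{lcc}
\hline\hline
Hypothesis on $0\le y\le y_1$ & $\bar Z\ge$ & $\xi\ge$\\
\hline
None & 0 & 0.23\\
Eq.~(\ref{hyp}) with $\kappa=2$ & 0.548 & 0.47(2)\\
$Z\ge0.6$ & 0.600 & 0.55(3)\\
$Z\ge2/3$ & 0.667 & 0.69(6)\\
Eq.~(\ref{hyp}) with $\kappa=1$ & 0.719 & 0.90(12)\\
\hline\hline
\end{tabular}
\end{table}

Equations~(\ref{unitary}) and (\ref{xi}) together confine $\xi$ from both sides. As an illustration, take $C\approx20\,n^{4/3}$ \cite{smith}, bearing in mind that this value was extracted from a quenched gas. If $Z$ decreases monotonically toward resonance, then $\bar Z\ge Z(0)$. A unitary condensate fraction of $0.6$ then implies $0.55\lesssim\xi\lesssim0.76$, and the interval closes altogether for $Z(0)\gtrsim0.68$.

The hypothesis on $Z$ can be replaced by data. Measuring the depletion for $y<5.33$ would strengthen Eq.~(\ref{xi}) with each new point, and it need not extend to unitarity, because the unexplored part of the integral is nonnegative. Equation~(\ref{dyn}) can be tested directly in a uniform gas by following the condensate phase and the contact after a quench. Whether a long-lived universal Bose gas exists remains open, but any theory of it must satisfy Eqs.~(\ref{unitary}) and (\ref{xi}).

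\section*{Supplementary material}

\emph{Hard spheres.} Set $\hbar=m=1$ and let $\Psi$ and $\Psi'$ be real Dirichlet eigenfunctions. Define $\chi({\bf r}_1,\dots,{\bf r}_N)=\Psi'({\bf r}_2,\dots,{\bf r}_N)$. In the allowed region of the $N$ spheres, $\chi$ solves the free Schr\"odinger equation with energy $E'$. It vanishes on every wall $r_{ij}=a$ that does not involve particle 1. Green's formula gives
\begin{equation}
\mu\int\chi\Psi=(N-1)\int_S\chi\,\partial_r\Psi .
\end{equation}
Here $r=r_{12}$, and $S$ is the allowed part of the wall $r=a$, with measure $a^2d\Omega\,d^3r_2\cdots d^3r_N$. Hadamard's formula for the shift of a Dirichlet eigenvalue gives
\begin{equation}
\frac{\partial E}{\partial a}=\frac{N(N-1)}{2}\int_S(\partial_r\Psi)^2 .
\end{equation}
Normalization of $\Psi'$ implies $\int_S\chi^2\le4\pi a^2$. By the Cauchy-Schwarz inequality,
\begin{equation}
\mu^2\Big(\int\chi\Psi\Big)^2\le\frac{N-1}{N}\,8\pi a^2\,\frac{\partial E}{\partial a}\le VC .
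\end{equation}
Since $Z=(\int\chi\Psi)^2/V$, this is Eq.~(\ref{main}).

For the numerical comparison, let $x=na^3$, let $\epsilon$ be the energy per particle in units of $\hbar^2/2ma^2$, and let $s=d\ln\epsilon/d\ln x$. Equation~(\ref{Zbound}) becomes
\begin{equation}
Z\le\frac{16\pi x\,(3s-2)}{(1+s)^2\,\epsilon}.
\end{equation}
Table I of Ref.~\cite{giorgini} lists $\epsilon=0.08154$, $0.1796$, $1.338$, $3.626$ and $8.26$ at $x=0.005$, $0.01$, $0.05$, $0.1$ and $0.166$. Three-point differences in logarithmic variables give $s\simeq1.17$ at $x=0.01$ and $s\simeq1.55$ at $x=0.1$.

\emph{The measured point.} Reference~\cite{navon} fits $e=e_{\rm MF}(1+\alpha\sqrt x)$ and finds $\alpha=4.5(7)$. The Legendre transform of this form is
\begin{equation}
\nu=x\Big(1+\tfrac54\alpha\sqrt x\Big),\qquad
r=\frac{1+\frac32\alpha\sqrt x}{\big(1+\frac54\alpha\sqrt x\big)^2}.
\end{equation}
At $\nu=2.8\times10^{-3}$, the values $\alpha=3.8$, $4.5$ and $5.2$ give $10^3x=2.282$, $2.213$ and $2.151$, and $r=0.845$, $0.824$ and $0.804$. The $20\,\%$ pressure reduction quoted in Ref.~\cite{navon} corresponds to $r=0.80$ and would give slightly stronger bounds.

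Under Eq.~(\ref{hyp}), with $y_0=4\kappa/3\pi<y_1$,
\begin{equation}
1-\bar Z\le\frac{y_0}{y_1}\Big(1+\ln\frac{y_1}{y_0}\Big).
\end{equation}
The right-hand side is $0.281$ for $\kappa=1$ and $0.452$ for $\kappa=2$.

\end{document}
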